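\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\diff}[1]{\mathrm{Diff}(\C^{#1},0)}
\newcommand{\diffh}[1]{\widehat{\mathrm{Diff}}(\C^{#1},0)}
\newcommand{\Oh}{\hat{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[The solvable length of groups of local diffeomorphisms: a short proof]
{A short proof of Rib\'{o}n's theorem on solvable groups of local diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
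\thanks{MSC class. Primary: 37F75, 20F16; Secondary: 20F14, 32H50}
\maketitle

\section*{Abstract}
Rib\'{o}n proved that for $2 \leq n \leq 5$ the largest derived length of a solvable group of
germs of biholomorphisms of $(\C^{n},0)$ is $2n+1$. We give a short proof that treats the four
dimensions at once. The upper bound comes from one inequality, proved by induction along the
derived series of the group. We need neither pro-algebraic groups, nor the structure theory of
solvable Lie algebras of vector fields, nor desingularization of foliations.

\section{Introduction}
The derived length $\ell(G)$ of a solvable matrix group $G$ is bounded in terms of the size
of the matrices, and the optimal bound was computed by Newman \cite{Newman}.
One can ask for the same information about the group $\diff{n}$ of germs of biholomorphisms
of $\C^{n}$ fixing the origin, and about the larger group $\diffh{n}$ of formal diffeomorphisms.
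For $n=1$ the classical answer is $2$ (cf. \cite[Section 6]{IY}).
Martelo and Rib\'{o}n found a bound in every dimension \cite{MR}, and Rib\'{o}n then obtained the
following sharp result \cite{Ribon}.
\begin{main}[Rib\'{o}n]
Let $2 \leq n \leq 5$. Every solvable subgroup $G$ of $\diffh{n}$, and hence every solvable
subgroup of $\diff{n}$, satisfies $\ell(G) \leq 2n+1$. Equality holds for some solvable
subgroup of $\diff{n}$.
\end{main}
The value $5$ is also the answer for polynomial automorphisms of the plane
(Furter and Poloni \cite{FP}) and for the plane Cremona group (Furter and Hed\'{e}n \cite{FH}).

To our knowledge the only available proof of the Main Theorem is the original one.
It replaces $G$ by a pro-algebraic closure and applies the structure results of \cite{MR} to the
Lie algebra of the unipotent part of that closure. It describes first integrals by desingularizing
formal foliations. It then concludes with one argument for $n=2$ and four more for $n=3,4,5$,
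according to the shape of the derived series of the Lie algebra.
The purpose of this paper is to give a proof that dispenses with these steps.
Beyond textbook facts we quote only Newman's bounds for matrices of size at most $5$ and
L\"{u}roth's theorem. The original proof relies on both as well.

\subsection{Ranks along the derived series}
For $n \leq 5$ the derived groups $G^{(j)}$ with $j \geq 5$ consist of unipotent
diffeomorphisms. The logarithms of the elements of $G^{(j)}$ are formal vector fields, and they
span a space of some codimension $c_{j}$ over the field of formal meromorphic functions.
The sequence $(c_{j})_{j \geq 5}$ is non-decreasing, and $c_{j}=n$ exactly when $G^{(j)}$ is trivial.
We prove
\[ c_{m} < c_{m+1} \ \implies \ m \leq 2 c_{m+1} . \]
The case $m=\ell(G)-1$ is the upper bound.

The inequality has a simple explanation. Put $c=c_{m}$ and $r=c_{m+1}-c_{m}$.
After $2c+1$ steps of the derived series the group fixes the first integrals of $G^{(m)}$.
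It then acts linearly, over the field of first integrals, on the $r$ directions that are lost in
passing to $G^{(m+1)}$. After $2r-1$ further steps this action is trivial too, up to a sign if $r=2$.
A commutator computation shows that these directions cannot survive one more step.
Hence $m \leq 2c+2r$.

\subsection{Remarks}
Several ingredients are not ours. Ranks and fields of first integrals are the main tools of
\cite{MR}, and Makedonskyi and Petravchuk \cite{MP} use them for Lie algebras of derivations.
From \cite{Ribon} we take the idea of letting $G$ act on first integrals and on quotients of spaces
of vector fields, the treatment of the sign for $r=2$, the statements in
Sections \ref{sec:linear} and \ref{sec:cod1}, and the examples.
Other debts are indicated where they occur.

The simplification has two sources. First, we measure the derived series of $G$ itself, instead of
that of an auxiliary Lie algebra. Then one statement, Proposition \ref{pro:key}, does the work of
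both the case analysis in \cite{Ribon} and the results imported there from \cite{MR}.
Second, we study first integrals through their initial forms, so that Euler's identity replaces
desingularization.

\section{Basic constructions}
We write $[\varphi,\eta]=\varphi \eta \varphi^{-1} \eta^{-1}$, $G'=[G,G]$, $G^{(0)}=G$ and
$G^{(j+1)}=(G^{(j)})'$. Thus $\ell(G)$ is the least $j$ such that $G^{(j)}$ is trivial.

\subsection{Diffeomorphisms and vector fields}
Let $\Oh=\C[[x_{1},\hdots,x_{n}]]$, with maximal ideal $\m$ and field of fractions $K$.
Let $\D=\bigoplus_{i} K \, \partial/\partial x_{i}$. A \emph{formal vector field} is an element of
$\D$ with coefficients in $\m$.
We identify $\varphi \in \diffh{n}$ with the $\C$-algebra automorphism
$f \mapsto \varphi \cdot f = f \circ \varphi^{-1}$ of $\Oh$. It acts on the jet spaces
$J_{k}=\Oh/\m^{k+1}$, on $K$, and on $\D$ by $\varphi \cdot Y=\varphi Y \varphi^{-1}$.
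The last action is semilinear: $\varphi \cdot (fY)=(\varphi \cdot f)(\varphi \cdot Y)$.

Every $K$-subspace $W$ of $\D$ is the set of solutions $Y$ of finitely many equations
\begin{equation}
\label{equ:lin}
a_{1} Y(x_{1}) + \hdots + a_{n} Y(x_{n})=0, \qquad a_{1},\hdots,a_{n} \in \Oh .
\end{equation}
Hence $W$ is \emph{closed}, in the following sense: if a formal vector field $Y$ agrees on each
$J_{k}$ with some formal vector field in $W$, then $Y \in W$.

\subsection{Logarithms}
A diffeomorphism $\varphi$ is \emph{unipotent} if its linear part is unipotent, and a group is
unipotent if all its elements are. Such a $\varphi$ acts unipotently on every $J_{k}$.
As is well known, $X=\log \varphi=-\sum_{j \geq 1} (\Id-\varphi)^{j}/j$ is then a formal vector
field that is nilpotent on every $J_{k}$. The automorphisms $\varphi^{t}=\exp (tX)$, $t \in \C$,
interpolate the powers of $\varphi$, and their matrices on $J_{k}$ are polynomial in $t$.
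The next lemma is standard (cf. \cite[Lemma 2.1]{Ribon}).
\begin{lem}
\label{lem:pol}
Let $\varphi$ be unipotent and $X=\log \varphi$.
\begin{enumerate}
\item An element $f$ of $K$ is fixed by $\varphi$ if and only if $X(f)=0$.
\item Let $W$ be a $K$-subspace of $\D$ and $Y$ a formal vector field. If
$\varphi^{t} \cdot Y - Y \in W$ for infinitely many integers $t$, then
$\varphi \cdot Y - Y \in W$ and $[X,Y] \in W$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $f=a/b$ with $a,b \in \Oh$. The Taylor coefficients of
$b \, (\varphi^{t} \cdot a) - a \, (\varphi^{t} \cdot b)$ are polynomials in $t$.
If $\varphi$ fixes $f$ they vanish on ${\mathbb Z}$, hence identically, and the derivative at
$t=0$ gives $X(f)=0$. Conversely, $X(f)=0$ implies $b X^{j}(a)=a X^{j}(b)$ for all $j$,
so $\varphi \cdot f=f$.

For (2), substitute $\varphi^{t} \cdot Y - Y$ in the equations (\ref{equ:lin}) of $W$.
By the same argument they hold for all $t \in \C$. Now evaluate at $t=1$ and
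differentiate at $t=0$.
\end{proof}

\section{The rank of a unipotent group}
\begin{defi}
Let $N \subset \diffh{n}$ be a unipotent group. We denote by $V(N)$ the $K$-span of the set
$\log N=\{\log \varphi : \varphi \in N\}$. The \emph{rank} of $N$ is $\rk N=\dim_{K} V(N)$, and its
\emph{field of first integrals} is
\[ \M(N)=\{ f \in K : Y(f)=0 \ \ \forall Y \in V(N) \}. \]
\end{defi}
By Lemma \ref{lem:pol}, $\M(N)$ is the fixed field of $N$. Only the trivial group has rank $0$.
The next lemma is the part of the classical Mal'cev correspondence that we need;
compare \cite[Proposition 4.3]{Ghys} and \cite[Proposition 3]{MR}.
\begin{lem}
\label{lem:log}
Let $N$ be a unipotent group. Then $V(N')$ is the $K$-span of the brackets $[X,Y]$ with
$X,Y \in \log N$. Moreover, $\log$ induces a group homomorphism $N \to V(N)/V(N')$.
\end{lem}
\begin{proof}
Fix $k$. Let $\Gamma$ be the image of $N$ in $\GL(J_{k})$, and let $S$ and $S_{1}$ be the $\C$-spans of
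$\log \Gamma$ and $\log \Gamma'$. By Kolchin's theorem $\Gamma$ is unitriangular in some basis.
So for $X,Y \in \log \Gamma$ the expressions
\[ \log (e^{sX}e^{tY}) \quad \text{and} \quad \log (e^{sX}e^{tY}e^{-sX}e^{-tY}) \]
are polynomials in $(s,t)$. Their values on ${\mathbb Z}^{2}$, and therefore their coefficients,
lie in $S$ and $S_{1}$ respectively. The coefficients of $st$ are $[X,Y]/2$ and $[X,Y]$.
Thus $S$ is a Lie algebra and $[S,S] \subset S_{1}$. By the Baker--Campbell--Hausdorff formula,
$\log$ induces a homomorphism $\Gamma \to S/[S,S]$. It vanishes on $\Gamma'$, so $S_{1}=[S,S]$.

This proves both assertions on every $J_{k}$, with $\C$-spans in place of $K$-spans.
The lemma follows since $K$-subspaces of $\D$ are closed.
\end{proof}

Consider the centralizer of $\log N$ modulo $V(N')$, namely
\[ {\mathcal C}(N)=\{ Z \in \D : [Z,Y] \in V(N') \ \ \forall Y \in \log N \}. \]
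It contains $\log N$ by Lemma \ref{lem:log}. Since $V(N')$ is spanned by a subset of $\log N$,
the rule $[Z,fY]=Z(f)Y+f[Z,Y]$ gives $[{\mathcal C}(N),V(N')] \subset V(N')$.
So a congruence modulo $V(N')$ is preserved by taking the bracket with an element of ${\mathcal C}(N)$.
The following observation is used throughout \cite{MR,MP,Ribon}.
\begin{lem}
\label{lem:coef}
Let $Z,Z_{1},\hdots,Z_{s} \in {\mathcal C}(N)$. Suppose that, modulo $V(N')$, the $Z_{i}$ are
$K$-linearly independent and $Z \equiv \sum f_{i} Z_{i}$ with $f_{i} \in K$.
Then every $f_{i}$ lies in $\M(N)$.
\end{lem}
\begin{proof}
For $Y \in \log N$ we have $0 \equiv [Y,Z] \equiv \sum Y(f_{i}) Z_{i}$.
\end{proof}
\begin{defi}
We denote by $E(N)$ the $\M(N)$-span of the image of $\log N$ in $V(N)/V(N')$.
\end{defi}
Lemma \ref{lem:coef}, applied to a basis of $V(N)/V(N')$ chosen in $\log N$, gives
\begin{equation}
\label{equ:dim}
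\dim_{\M(N)} E(N) = \rk N - \rk N' .
\end{equation}
Since $\varphi \cdot \log \eta=\log (\varphi \eta \varphi^{-1})$, a group that normalizes $N$ acts on
$\M(N)$ and on $E(N)$. If the first action is trivial then the second one is $\M(N)$-linear.

The next proposition is the main step. The passage to $p$-th powers at the end of its proof
comes from \cite[Lemma 6.1]{Ribon}.
\begin{pro}
\label{pro:key}
Let $L$ be a subgroup of $\diffh{n}$ and $N=L'$. Suppose that
\begin{enumerate}
\item $N$ is contained in a unipotent subgroup $U$ of finite index in $L$ with
$\rk U \leq \rk N +1$;
\item $L$ acts trivially on $\M(N)$ and on $E(N)$.
\end{enumerate}
Then $\rk N'=\rk N$.
\end{pro}
\begin{proof}
All congruences are modulo $W=V(N')$. By (2) and Lemma \ref{lem:pol}, the elements of $\log U$
annihilate $\M(N)$ and belong to ${\mathcal C}(N)$.
By (1) there is a basis $Z_{1},\hdots,Z_{s}$ of $V(U)/W$, chosen in $\log U$, with at most one member
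outside $\log N$. Of any two distinct members one lies in $\log N$ and the other in
${\mathcal C}(N)$, so $[Z_{j},Z_{i}] \equiv 0$ for all $i,j$.

Let $X,Z \in \log U$. By Lemma \ref{lem:coef} we have $Z \equiv \sum f_{i} Z_{i}$ with
$f_{i} \in \M(N)$. Hence $[Z_{j},Z] \equiv \sum f_{i} [Z_{j},Z_{i}] \equiv 0$ for all $j$.
Likewise $[Z_{j},X] \equiv 0$, and then $[X,Z] \equiv \sum f_{i}[X,Z_{i}] \equiv 0$.
Lemma \ref{lem:log} yields $V(U') \subset W$.

The homomorphism $N \to E(N)$ induced by $\log$ is invariant under conjugation by $L$, by (2).
In view of the identities
\[ [ab,c]=a[b,c]a^{-1}[a,c], \qquad [a,bc]=[a,b] \, b[a,c]b^{-1}, \]
the class of $\log [\varphi,\eta]$ is therefore additive in each of the variables
$\varphi,\eta \in L$. Let $p$ be the index of $U$, which is normal in $L$ because it contains $L'$. Then
\[ p^{2} \log [\varphi,\eta] \equiv \log [\varphi^{p},\eta^{p}] \in V(U') \subset W . \]
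The commutators $[\varphi,\eta]$ generate $N$. Thus $\log N \subset W$, that is, $V(N)=W$.
\end{proof}

\section{Solvable matrix groups}
\label{sec:linear}
\begin{teo}[{Newman \cite[Theorems A, B and C]{Newman}}]
\label{teo:newman}
Let $F$ be a field and $\Gamma$ a solvable subgroup of $\GL(r,F)$. For $r=1,2,3,4,5$ we have
$\ell(\Gamma) \leq 1,4,5,6,7$ respectively. If $r \leq 5$ and $\Gamma$ is irreducible then
$\ell(\Gamma) \leq 5$. A solvable group of permutations of at most $5$ objects has derived length
at most $3$.
\end{teo}
In particular $\ell(\Gamma) \leq 2r-1$ for $r \in \{1,3,4,5\}$.
The first part of the next lemma is the substitute for $r=2$.
\begin{lem}
\label{lem:lin}
Let $\Gamma \subset \GL(r,F)$ be solvable, where $F$ has characteristic $0$.
\begin{enumerate}
\item If $r=2$ then $\Gamma^{(3)} \subset \{ \pm \Id \}$.
\item If $r \leq 5$, $F=\C$ and $\Gamma$ is irreducible, then $\Gamma^{(4)}$ is finite and abelian.
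\end{enumerate}
\end{lem}
\begin{proof}
In (1) we may assume that $F$ is algebraically closed and, since triangular groups of size $2$ are
metabelian, that $\Gamma$ is irreducible. Put $j=2$ in (1) and $j=3$ in (2).
The normal subgroup $A=\Gamma^{(j+1)}$ is abelian by Theorem \ref{teo:newman}.
Its common eigenspaces are permuted by $\Gamma$, so $F^{r}$ is their direct sum.
There are at most $r$ of them, hence $\Gamma^{(j)}$ preserves each one.
Thus every element of $A=(\Gamma^{(j)})'$ acts on each of them as a scalar matrix of determinant $1$.
Both claims follow.
\end{proof}
\begin{cor}
\label{cor:lin}
Let $G \subset \diffh{n}$ be solvable, with $n \leq 5$. Then $G^{(5)}$ is contained in a
unipotent subgroup of finite index of $G^{(4)}$.
\end{cor}
\begin{proof}
Choose a composition series of $\C^{n}$ for the group of linear parts of $G$.
By Lemma \ref{lem:lin}, $G^{(4)}$ acts on the sum of the factors through a finite abelian group.
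The kernel of this action is the required subgroup.
\end{proof}

\section{First integrals in codimension one}
\label{sec:cod1}
We recall two classical facts. The first is L\"{u}roth's theorem in several variables:
a subfield of $\C(x_{1},\hdots,x_{n})$ of transcendence degree $1$ over $\C$ is of the form $\C(t)$
(cf. \cite{Igusa}).

The second is that solvable subgroups of $\diffh{}$ are metabelian. Here is the usual argument.
Say that $t+at^{p+1}+\hdots$, with $a \neq 0$ and $p \geq 1$, has level $p$.
The commutator of elements of levels $p$ and $q$ is trivial or has level at least $p+q$, and it has
level exactly $p+q$ if $p \neq q$. Let $T$ be a group of diffeomorphisms tangent to the identity, and suppose
$\chi=[\varphi,\eta] \neq \Id$ for some $\varphi,\eta \in T$. Then $\chi$ and $[\varphi,\chi]$ are
non-trivial elements of $T'$ of different levels, so $T'$ is again non-abelian.
Hence $T$ is abelian if it is solvable. This applies to the derived group of any solvable subgroup.

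The following result corresponds to \cite[Proposition 5.2]{Ribon}.
\begin{pro}
\label{pro:cod1}
Let $G \subset \diffh{n}$ be a solvable group and $N$ a unipotent normal subgroup of rank $n-1$.
Then $G^{(3)}$ acts trivially on $\M=\M(N)$.
\end{pro}
\begin{proof}
Let $\nu$ be the valuation of $K$ given by the order of vanishing at the origin. It is $G$-invariant.
For non-zero $f=a/b$ let $f_{0}$ be the quotient of the lowest homogeneous parts of the series $a$ and $b$.
This is a homogeneous rational function of degree $\nu(f)$. If $\nu(f)=0$ it represents
the class of $f$ in the residue field of $\nu$.

Let $f,g \in \M \setminus \{0\}$. Both $df$ and $dg$ vanish on the hyperplane $V(N)$ of $\D$, so
$df \wedge dg=0$. The terms of lowest degree give $df_{0} \wedge dg_{0}=0$. Contracting with
$\sum x_{i} \, \partial/\partial x_{i}$ and using Euler's identity, we get
\begin{equation}
\label{equ:euler}
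\nu(f) \, f_{0} \, dg_{0} = \nu(g) \, g_{0} \, df_{0} .
\end{equation}

Suppose that $\nu$ is trivial on $\M$. Then $f \mapsto f_{0}$ embeds the field $\M$ in
$\C(x_{1},\hdots,x_{n})$. Since $df_{0} \wedge dg_{0}=0$, any two elements of the image are
algebraically dependent. By L\"{u}roth's theorem $\M=\C$ or $\M=\C(t)$. So $G$ acts on $\M$ through a
solvable subgroup of $\mathrm{PGL}(2,\C)$, whose derived length is at most $3$ by Lemma \ref{lem:lin}.

Suppose now that $\nu(g) \neq 0$ for some non-zero $g \in \M$. By (\ref{equ:euler}), $f_{0}$ is constant
whenever $f \in \M$ and $\nu(f)=0$. Thus $\M$ is a discretely valued field with residue field $\C$,
and its completion is $\C((t))$. The action of $G$ on $\M$ extends to the completion and preserves $\C[[t]]$.
It therefore factors through a solvable subgroup of $\diffh{}$, and already $G^{(2)}$ acts trivially.
\end{proof}

\section{Soluble lengths in dimension at most $5$}
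Let $G$ be a solvable subgroup of $\diffh{n}$ with $2 \leq n \leq 5$.
For $j \geq 5$ the group $G^{(j)}$ is unipotent by Corollary \ref{cor:lin}, and we put
$c_{j}=n-\rk G^{(j)}$. We call $m \geq 5$ a \emph{jump} if $c_{m}<c_{m+1}$.
\begin{pro}
\label{pro:jump}
Every jump $m$ satisfies $m \leq 2c_{m+1}$.
\end{pro}
\begin{proof}
Suppose not, and let $m$ be the least jump for which the inequality fails. Put
\[ c=c_{m}, \quad r=c_{m+1}-c_{m}, \quad H=G^{(2c+1)}, \quad L=G^{(m-1)}, \quad N=G^{(m)} . \]
We have $1 \leq r \leq 5$ and $m-1 \geq 2c+2r$, so $L \subset H^{(2r-1)}$.
Let $U=L$ if $m \geq 6$, and let $U$ be the subgroup given by Corollary \ref{cor:lin} if $m=5$.
In both cases $U$ is unipotent, contains $N$ and has finite index in $L$.
We check the remaining hypotheses of Proposition \ref{pro:key}.

\emph{Step 1: $H$ acts trivially on $\M(N)$, and $\rk U \leq \rk N+1$.}
If $c \leq 1$ the inequality is obvious. The action is trivial for $c=0$ because $\M(N)=\C$,
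and for $c=1$ by Proposition \ref{pro:cod1}.
If $c \geq 2$ then $H$ is unipotent. A jump $j$ with $2c+1 \leq j<m$ would satisfy
$j>2c \geq 2c_{j+1}$, so by the minimality of $m$ there is none. Therefore $V(H)=V(U)=V(N)$,
and $\M(N)=\M(H)$ is the fixed field of $H$.

\emph{Step 2: $L$ acts trivially on $E(N)$.}
By Step 1 and (\ref{equ:dim}), $H$ acts on $E(N)$ through a solvable subgroup of $\GL(r,\M(N))$.
If $r \neq 2$ then $H^{(2r-1)}$ acts trivially by Theorem \ref{teo:newman}, and so does $L$.
Let $r=2$. By Lemma \ref{lem:lin} every $\varphi \in L$ acts as $\pm \Id$, so its even powers act trivially.
If $m \geq 6$ then $\varphi$ is unipotent, and it acts trivially by Lemma \ref{lem:pol}(2).
If $m=5$ then $c=0$ and $\M(N)=\C$. In this case the whole group $G$ acts linearly on
$E(N) \cong \C^{2}$, so $L=G^{(4)}$ acts trivially.

Proposition \ref{pro:key} now gives $\rk G^{(m+1)}=\rk G^{(m)}$, contradicting that $m$ is a jump.
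\end{proof}
\begin{cor}
\label{cor:upper}
$\ell(G) \leq 2n+1$.
\end{cor}
\begin{proof}
Since $n \geq 2$ we may assume $\ell(G) \geq 6$. Then $m=\ell(G)-1$ is a jump with $c_{m+1}=n$,
so $m \leq 2n$.
\end{proof}

\section{Examples}
It remains to see that the bound is attained. The groups below are essentially those of
\cite[Section 8]{Ribon}. In this section diffeomorphisms are composed as maps.
\begin{pro}
\label{pro:ex2}
There is a subgroup of $\diff{2}$ of derived length $5$.
\end{pro}
\begin{proof}
Let $B \subset \mathrm{SL}(2,\C)$ be the preimage of the octahedral group
$S_{4} \subset \mathrm{PSL}(2,\C)$. The group $B^{(2)}$ maps onto the Klein four-group.
It is not abelian, since finite abelian subgroups of $\mathrm{SL}(2,\C)$ are cyclic.
Hence $B^{(3)}=\{\pm \Id\}$.

For a linear form $\lambda$ on $\C^{2}$ put $\tau_{\lambda}(x)=x/(1+\lambda(x))$. We have
$\tau_{\lambda} \tau_{\mu}=\tau_{\lambda+\mu}$ and $A^{-1} \tau_{\lambda} A=\tau_{\lambda \circ A}$
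for $A \in B$. So the maps $\tau_{\lambda}$ form an abelian group $T$ normalized by $B$.
Let $G=T \rtimes B$; then $G^{(4)} \subset T$.
Since $-\Id \in G^{(3)}$ and $[-\Id,\tau_{\lambda}]=\tau_{-2\lambda}$,
induction gives $T \subset G^{(j)}$ for $j \leq 4$. Thus $G^{(4)}=T$ and $\ell(G)=5$.
\end{proof}
\begin{pro}
\label{pro:exn}
If $\diff{n}$ has a solvable subgroup $H$ of derived length $\ell \geq 1$, then $\diff{n+1}$ has
one of derived length $\ell+2$.
\end{pro}
\begin{proof}
Let $I$ be the maximal ideal of the ring of convergent series in $x=(x_{1},\hdots,x_{n})$. Let $G$ be
the group of maps
\[ (x,y) \mapsto (h(x), e^{a(x)} y + b(x)), \qquad h \in H, \ \ a,b \in I . \]
The kernel of $G \to H$ is metabelian, so $\ell(G) \leq \ell+2$.

Choose $h \in H^{(\ell-1)} \setminus \{\Id\}$. The map $\theta=(h(x),y)$ belongs to $G^{(\ell-1)}$.
For $f \in I$ put $\Delta f=f \circ h-f$, $\alpha_{f}=(x,e^{f}y)$ and $\beta_{f}=(x,y+f)$. Then
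\[ [\theta^{-1},\alpha_{f}]=\alpha_{\Delta f}, \qquad [\theta^{-1},\beta_{f}]=\beta_{\Delta f}. \]
So $\alpha_{g}$ and $\beta_{g}$ belong to $G^{(\ell)}$ for $g=\Delta^{\ell} f$, and they do not commute
if $g \neq 0$. It suffices to show that $\Delta^{\ell} \neq 0$.

Suppose $\Delta^{\ell}=0$. Then for every $f \in I$ the expression
$f \circ h^{k}=\sum_{i<\ell} \binom{k}{i} \Delta^{i} f$ is a polynomial $P_{f}(k)$ of degree less than
$\ell$ in the variable $k \in {\mathbb N}$. If $f$ is a coordinate not fixed by $h$ then $P_{f}$ is
not constant. Hence $P_{f^{\ell}}=(P_{f})^{\ell}$ has degree at least $\ell$, a contradiction.
\end{proof}
Propositions \ref{pro:ex2} and \ref{pro:exn} give a subgroup of $\diff{n}$ of derived length $2n+1$
for every $n \geq 2$. Together with Corollary \ref{cor:upper}, this proves the Main Theorem.

\end{document}
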